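# A short proof of phase tracking for oblique fronts on planar lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jukić and Hupkes proved that the phase of a front-like solution to the discrete Allen–Cahn equation, moving in a rational direction, is tracked uniformly in time by a nonlinear lattice equation of Cole–Hopf type. We give a short proof of this theorem. The super- and sub-solutions are built from a smooth phase that is given by a Gaussian integral. The discrete phase equation enters only in the last step, as a consistent and stable difference scheme. No pointwise Green's function bounds, approximate comparison principle or decay estimates for the discrete phase are needed. We also show that one of the two spectral hypotheses of the theorem always holds, and that stability under asymptotically periodic perturbations requires neither.

## 1. Introduction

The purpose of this paper is to give a short proof of the main theorem of Jukić and Hupkes [11], which concerns curved fronts for the bistable lattice differential equation (LDE)

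$$\dot u_{i,j}=u_{i+1,j}+u_{i,j+1}+u_{i-1,j}+u_{i,j-1}-4u_{i,j}+g(u_{i,j}),\qquad (i,j)\in\mathbb Z^2. \tag{1.1}$$

Fix coprime integers $(\sigma_h,\sigma_v)$ and set $n=i\sigma_h+j\sigma_v$, $l=i\sigma_v-j\sigma_h$. A solution that is front-like in the $n$-direction approaches a modulation $\Phi(n-\gamma_l(t))$ of the planar wave $\Phi(n-ct)$. The theorem states that, from any sufficiently late time onwards, $\gamma$ stays uniformly close to a solution of

$$\dot\theta_l=c+\frac1d\sum_k a_k\big(e^{d(\theta_{l+k}-\theta_l)}-1\big). \tag{1.2}$$

**Curved PDE fronts.** The model for this result is the work of Matano and Nara [15] on the Allen–Cahn PDE; see also [16, 17]. They first show that the interface flattens, using a Liouville theorem of Berestycki and Hamel [2]. They then enclose the solution between barriers of Fife–McLeod type [5], whose phase solves a viscous Hamilton–Jacobi equation. De Rijk and van Winden [4] have recently obtained a Hamilton–Jacobi description for small perturbations of fronts in PDE systems, by semigroup methods.

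**Discrete setting.** For oblique directions on a lattice, the barriers need corrector terms. These were introduced by Hoffman, Hupkes and Van Vleck [7], who combined them with a modified heat kernel to treat localized perturbations; see also [6]. General front-like data were treated in [10] for the horizontal direction and in [11] for rational directions.

The proof in [11], which is the only one known to us, inserts the solution of (1.2) itself into the barriers. It therefore needs sharp decay rates for three orders of differences of $\theta$, although some $a_k$ can be negative and (1.2) then has no comparison principle. This leads to a saddle-point analysis of the Green's function, an approximate comparison principle, a calculus for products of differences, and an Ansatz with 36 auxiliary functions [11, §5–7].

**A smooth phase.** We use instead a solution $\Theta(y,t)$, with $y\in\mathbb R$, of

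$$\Theta_t=c+b\,\Theta_y+\kappa\,\Theta_{yy}+\kappa d\,\Theta_y^2. \tag{1.3}$$

This simplifies the argument in three places.

1. The Cole–Hopf transform of $\Theta$ is a Gaussian average. If we give the Gaussian initial width $\varepsilon^{-1}$, then $|\partial_y^k\Theta|\le C(t+\varepsilon^{-2})^{-k/2}$ follows from boundedness of the data.
2. The residual of the barriers is found by one Taylor expansion, and three correctors suffice.
3. After the same transform, (1.2) is a linear difference scheme for the equation solved by this average. Its truncation error is integrable in time. So we only need its semigroup to be bounded on $\ell^\infty$, which follows from Parseval's identity.

The individual tools are classical. Correctors along smooth interfaces are used for anisotropic nonlocal equations in [9, 12]. The third step is Lax's principle that consistency and stability give convergence. The stability bound is a continuous-time case of Thomée's theorem [18], and we prove it by the Carlson–Beurling argument [3]. Our proof that $\kappa>0$ adapts the sum-of-squares formula for effective diffusivities from homogenization theory [1]. The flattening step is a shortened form of the sliding argument in [2, 10, 11].

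The only nonelementary input to the proofs of the theorems is Mallet-Paret's theory of the one-dimensional wave, stated in Lemma 2.1. No result of [10, 11] is used.

**Outlook.** The barrier construction does not use rationality, so it may be useful for irrational directions. We do not decide whether the remaining spectral hypothesis $(\mathrm{HS})_2$ always holds.

**Organization.** The results are stated in §2. The barriers come first, in §3, because their planar case is needed for the flattening argument in §4. The linear scheme is treated in §5, and the theorems are proved in §6. Finally, §7 contains the facts about the coefficients and is independent of §3–6.

## 2. Main results

Let $\mathbb Z^2_\times$ be the image of $\mathbb Z^2$ in the coordinates $(n,l)$, and put $\sigma_*^2=\sigma_h^2+\sigma_v^2$. This is the group generated by the four vectors

$$(\tau_\nu,\sigma_\nu)_{\nu=1}^4=(\sigma_h,\sigma_v),\ (\sigma_v,-\sigma_h),\ (-\sigma_h,-\sigma_v),\ (-\sigma_v,\sigma_h).$$

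It contains $(0,\sigma_*^2)$. For each $l\in\mathbb Z$, the *row* $\{n:(n,l)\in\mathbb Z^2_\times\}$ is a coset of $\sigma_*^2\mathbb Z$. Equation (1.1) becomes $\mathcal J[u]=0$, where

$$\mathcal J[u]_{n,l}=\dot u_{n,l}-\sum_{\nu=1}^4u_{n+\tau_\nu,l+\sigma_\nu}+4u_{n,l}-g(u_{n,l}). \tag{2.1}$$

We write $u$ for the solution with initial value $u^0\in\ell^\infty(\mathbb Z^2_\times)$. The following three hypotheses from [11] are assumed throughout.

**(Hg)** The function $g\in C^3(\mathbb R)$ vanishes at $0<a<1$, is positive on $(-\infty,0)\cup(a,1)$ and negative on $(0,a)\cup(1,\infty)$, and has $g'(0)=g'(1)<0$.

**(H0)** $\displaystyle\limsup_{n\to-\infty}\,\sup_l u^0_{n,l}<a<\liminf_{n\to\infty}\,\inf_l u^0_{n,l}$.

**(HΦ)** There are $c\ne0$ and a monotone $\Phi$ with $\Phi(-\infty)=0$, $\Phi(0)=\frac12$, $\Phi(\infty)=1$ and

$$c\Phi'+\sum_\nu T_\nu\Phi-4\Phi+g(\Phi)=0,\qquad\text{where } T_\nu v=v(\cdot+\tau_\nu). \tag{2.2}$$

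### 2.1. Travelling waves

The linearization of (2.2) is the operator

$$\mathcal Lv=cv'+\sum_\nu T_\nu v-4v+g'(\Phi)v,\qquad \mathcal L:W^{1,\infty}(\mathbb R)\to L^\infty(\mathbb R).$$

**Lemma 2.1** (Mallet-Paret [13, 14]). *The function $\Phi'$ is strictly positive, decays exponentially and spans the kernel of $\mathcal L$. There is a continuous, strictly positive $\psi\in L^1(\mathbb R)$ such that, with $\langle v\rangle=\int v\psi$, we have $\langle\Phi'\rangle=1$ and the range of $\mathcal L$ is $\{v\in L^\infty:\langle v\rangle=0\}$.*

Put $\alpha_\nu=\langle T_\nu\Phi'\rangle$. Let $p_\nu$ solve $\mathcal Lp_\nu=T_\nu\Phi'-\alpha_\nu\Phi'$ with $\langle p_\nu\rangle=0$, and put $\alpha_{\nu\nu'}=-\langle T_{\nu'}p_\nu\rangle$. The coefficients in (1.2) are

$$a_k=\sum_\nu\alpha_\nu\mathbf 1_{k=\sigma_\nu}+\sum_{\nu,\nu'}\alpha_{\nu\nu'}\big(\mathbf 1_{k=\sigma_\nu+\sigma_{\nu'}}-\mathbf 1_{k=\sigma_\nu}-\mathbf 1_{k=\sigma_{\nu'}}\big).$$

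Next, write $A_j=\sum_\nu\sigma_\nu^jT_\nu$ and $p=\sum_\nu\sigma_\nu p_\nu$, and define

$$\begin{aligned}
F_1&=A_1\Phi', & b&=\langle F_1\rangle,\\
F_2&=\tfrac12A_2\Phi'-A_1p+bp, & \kappa&=\langle F_2\rangle,\\
F_3&=A_1p'-bp'-\tfrac12A_2\Phi''-\tfrac12g''(\Phi)p^2,\qquad & d&=\langle F_3\rangle/\kappa .
\end{aligned} \tag{2.3}$$

Since $\langle p\rangle=0$, the first two moments of $(a_k)$ are

$$\sum_k ka_k=\sum_\nu\sigma_\nu\alpha_\nu=b,\qquad \sum_kk^2a_k=\sum_\nu\sigma_\nu^2\alpha_\nu+2\sum_{\nu,\nu'}\sigma_\nu\sigma_{\nu'}\alpha_{\nu\nu'}=2\kappa. \tag{2.4}$$

The division in (2.3) is justified by the following result.

**Lemma 2.2** (see §7). *We have $\kappa>0$.*

The numbers $a_k$ and $d$ are those of [11], where $\langle F_3\rangle$ is written as $\sum\sigma_\nu\sigma_{\nu'}\alpha^{\diamond\diamond}_{q;\nu\nu'}$. The hypothesis $(\mathrm{HS})_1$ of that paper is equivalent to $\kappa>0$ (see §7), so we omit it. The other spectral hypothesis is imposed only where stated.

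**$(\mathrm{HS})_2$** $\quad f(\omega):=\sum_ka_k(\cos k\omega-1)<0$ for $0<|\omega|\le\pi$.

### 2.2. Interface formation

We use the phase defined in [11]. Suppose that row $l$ contains exactly one site $n_*$ with

$$u_{n_*,l}(t)\le\tfrac12<u_{n_*+\sigma_*^2,l}(t),$$

and that both values lie in $(0,1)$. Then set

$$\gamma_l(t)=n_*-\frac{\sigma_*^2\,\vartheta^-}{\vartheta^+-\vartheta^-},\qquad \vartheta^-=\Phi^{-1}\big(u_{n_*,l}(t)\big),\quad\vartheta^+=\Phi^{-1}\big(u_{n_*+\sigma_*^2,l}(t)\big). \tag{2.5}$$

**Proposition 2.3** (see §4). *There are $T,M>0$ such that $\gamma_l(t)$ is defined and $|\gamma_l(t)-ct|\le M$ for all $l\in\mathbb Z$ and $t\ge T$. As $t\to\infty$,*

$$\sup_l|\gamma_{l+1}(t)-\gamma_l(t)|\to0,\qquad \sup_{n,l}\big|u_{n,l}(t)-\Phi(n-\gamma_l(t))\big|\to0.$$

### 2.3. Interface asymptotics

Let $E(s)=(e^{ds}-1)/d$ if $d\neq0$, and $E(s)=s$ if $d=0$. In both cases the discrete phase equation is

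$$\dot\theta_l=c+\sum_ka_kE(\theta_{l+k}-\theta_l). \tag{2.6}$$

The main result is [11, Thm. 2.9], with $(\mathrm{HS})_1$ removed.

**Theorem 2.4** (see §6). *Assume (Hg), (HΦ), (H0) and $(\mathrm{HS})_2$. For each $\varepsilon>0$ there is $\tau_\varepsilon>0$ with the following property. If $\tau\ge\tau_\varepsilon$, then the solution of (2.6) with $\theta(0)=\gamma(\tau)$ exists for all positive times, and*

$$\|\gamma(t)-\theta(t-\tau)\|_{\ell^\infty}\le\varepsilon,\qquad t\ge\tau.$$

The proof applies to every finitely supported real sequence $(a_k)$ that satisfies (2.4) and $(\mathrm{HS})_2$. The nearest-neighbour choice $a_{\pm1}=\kappa\pm b/2$ always qualifies.

We also obtain [11, Thm. 2.10], with both spectral hypotheses removed.

**Theorem 2.5** (see §6). *Assume (Hg), (HΦ) and (H0). Suppose that $u^0_{n,l}-u^{0;\mathrm{per}}_{n,l}\to0$ as $|n|+|l|\to\infty$, where $u^{0;\mathrm{per}}\in\ell^\infty(\mathbb Z^2_\times)$ has period $\sigma_*^2P$ in $l$ for some integer $P\ge1$. Then there is $\mu\in\mathbb R$ such that*

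$$\lim_{t\to\infty}\,\sup_{n,l}|u_{n,l}(t)-\Phi(n-ct-\mu)|=0.$$

## 3. Construction of super- and sub-solutions

In this section we turn slowly varying solutions of (1.3) into barriers for (2.1). By definition $\mathcal Lp=F_1-b\Phi'$. By Lemma 2.1 and (2.3), we can also choose $r,q\in W^{1,\infty}$ with

$$\mathcal Lr=F_2-\kappa\Phi',\qquad \mathcal Lq=F_3-\kappa d\,\Phi'.$$

Since $c\ne0$, each of these equations and (2.2) can be solved for the derivative. Hence $\Phi\in C^3$, $p\in C^2$ and $r,q\in C^1$, with bounded derivatives up to these orders.

Let $\Theta$ be a smooth solution of (1.3) on $\mathbb R\times[0,\infty)$. Suppose that for some continuous $\rho:[0,\infty)\to[0,1]$ we have

$$|\partial_y^k\Theta(y,t)|\le\rho(t)^k,\qquad k=1,2,3,4. \tag{3.1}$$

We define the corrected profile

$$V(\xi,y,t)=\Phi(\xi)+\Theta_y\,p(\xi)+\Theta_{yy}\,r(\xi)+\Theta_y^2\,q(\xi).$$

**Proposition 3.1.** *There are constants $m,K,C_1>0$ and $\eta\in(0,1)$, independent of $\Theta$ and $\rho$, with the following property. Suppose that $\rho\le\eta$ and that $z:[0,\infty)\to[0,\eta]$ solves $\dot z=-mz+C_1\rho^3$. Put $Z(t)=K\int_0^tz$. Then*

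$$u^\pm_{n,l}(t)=V\big(n-\Theta(l,t)\pm Z(t),\,l,\,t\big)\pm z(t)$$

*satisfy $\mathcal J[u^-]\le0\le\mathcal J[u^+]$.*

We first compute the residual with $z=0$ and $Z$ frozen.

**Lemma 3.2.** *There is $C_1>0$, independent of $\Theta$, $\rho$ and $\zeta\in\mathbb R$, such that $v_{n,l}(t)=V(n-\Theta(l,t)+\zeta,l,t)$ satisfies $|\mathcal J[v]|\le C_1\rho^3$.*

*Proof.* Profiles are evaluated at $\xi=n-\Theta(l,t)+\zeta$ and derivatives of $\Theta$ at $(l,t)$. We write $\simeq$ for equality up to $O(\rho^3)$.

Differentiating (1.3) and using (3.1) gives $\Theta_{yt}\simeq b\Theta_{yy}$, $\Theta_{yyt}\simeq0$ and $(\Theta_y^2)_t\simeq0$. Thus $\dot v_{n,l}\simeq-\Theta_tV_\xi+b\Theta_{yy}p$. Inserting (1.3), we get

$$\dot v_{n,l}\simeq-cV_\xi-\Theta_y\,b\Phi'-\Theta_{yy}(\kappa\Phi'-bp)-\Theta_y^2(\kappa d\,\Phi'+bp').$$

On passing from $(n,l)$ to $(n+\tau_\nu,l+\sigma_\nu)$, the following changes occur, up to $O(\rho^3)$:

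- $\xi$ increases by $\tau_\nu-\sigma_\nu\Theta_y-\frac12\sigma_\nu^2\Theta_{yy}$;
- $\Theta_y$ increases by $\sigma_\nu\Theta_{yy}$;
- $\Theta_{yy}$ and $\Theta_y^2$ are unchanged.

Expanding the profiles about $\xi+\tau_\nu$ and summing over $\nu$ gives

$$\sum_\nu v_{n+\tau_\nu,l+\sigma_\nu}\simeq\sum_\nu T_\nu V-\Theta_yA_1\Phi'+\Theta_{yy}\big(A_1p-\tfrac12A_2\Phi'\big)+\Theta_y^2\big(\tfrac12A_2\Phi''-A_1p'\big).$$

Finally,

$$g(v_{n,l})\simeq g(\Phi)+g'(\Phi)(V-\Phi)+\tfrac12\Theta_y^2\,g''(\Phi)p^2.$$

Substitute these three expansions into (2.1). The terms of order zero cancel by (2.2), which leaves

$$-\mathcal J[v]\simeq\Theta_y(\mathcal Lp-F_1+b\Phi')+\Theta_{yy}(\mathcal Lr-F_2+\kappa\Phi')+\Theta_y^2(\mathcal Lq-F_3+\kappa d\,\Phi').$$

All three brackets vanish. ∎

*Proof of Proposition 3.1.* Put $m=-g'(0)/3$. Then $-g'(\Phi)\ge2m$ outside a compact interval. Since $\Phi'>0$, we can fix $K$ with $K\Phi'-g'(\Phi)\ge2m$ on $\mathbb R$. At each time $t$, Lemma 3.2 with $\zeta=\pm Z(t)$ gives

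$$\begin{aligned}
\pm\mathcal J[u^\pm]&\ge-C_1\rho^3+\dot ZV_\xi+\dot z\mp\big(g(V\pm z)-g(V)\big)\\
&=z\big[K\Phi'-g'(\Phi)-m+O(\rho+z)\big].
\end{aligned}$$

This is nonnegative if $\eta$ is small. ∎

## 4. Large time behaviour of $u$

Here we prove Proposition 2.3. The main step is to identify the limits of $u$ in the moving frame.

**Proposition 4.1.** *Let $(n_k,l_k)\in\mathbb Z^2_\times$ and $t_k\to\infty$, with $n_k-ct_k$ bounded. Then there is $\beta\in\mathbb R$ such that, along a subsequence, $u_{n+n_k,l+l_k}(t_k)\to\Phi(n-\beta)$ for each $l$, uniformly in $n$.*

We use three elementary properties of (2.1).

**(P1)** *If $v,w$ are bounded, $\mathcal J[v]\le0\le\mathcal J[w]$ and $v(0)\le w(0)$, then $v\le w$ for $t\ge0$.* This follows from Gronwall's inequality for $\sup_{n,l}(v-w)_+$. Comparison with constants shows that $u$ is global and bounded.

**(P2)** *A uniformly bounded sequence of solutions has a subsequence that converges to a solution, at each site and locally uniformly in time.* This follows from the Arzelà–Ascoli theorem and a diagonal argument.

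**(P3)** *If two bounded solutions $v\le w$, defined for all $t\in\mathbb R$, agree at one point, then they are identical.* At that point $w-v$ and its time derivative vanish, so by (2.1) it vanishes at the four neighbours. It therefore vanishes at every site at that time, and ODE uniqueness in $\ell^\infty$ applies.

### 4.1. Omega limit points

**Lemma 4.2.** *There is $M_0>0$ such that, uniformly in $(n,l)$ as $t\to\infty$,*

$$\Phi(n-ct-M_0)-o(1)\le u_{n,l}(t)\le\Phi(n-ct+M_0)+o(1).$$

*Proof.* Choose $a'\in(0,a)$ with $u^0_{n,l}\le a'$ for all sufficiently negative $n$. Let $y_1,y_2$ solve $\dot y=g(y)$ with $y_1(0)=a'$ and $y_2(0)=1+\|u^0\|_{\ell^\infty}$. Fix $t_0$ such that $y_1(t_0)<\eta$ and $y_2(t_0)<1+\eta$.

By (P1) we have $u(t_0)\le y_2(t_0)$. Any limit of translates of $u$ by vectors $(n_k,l_k)$ with $n_k\to-\infty$ has initial value at most $a'$. So (P1) and (P2) give $\limsup_{n\to-\infty}\sup_lu_{n,l}(t_0)\le y_1(t_0)$. Together these bounds imply $u_{n,l}(t_0)\le\Phi(n+\beta)+\eta$ for some large $\beta$.

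Now apply Proposition 3.1 with $\Theta=ct-\beta$, $\rho=0$ and $z=\eta e^{-mt}$. This gives

$$u_{n,l}(t_0+t)\le\Phi(n-ct+\beta+K\eta/m)+\eta e^{-mt}.$$

The lower bound is symmetric. ∎

For $X=(n,l,t)\in\mathbb Z^2_\times\times\mathbb R$, write $\xi(X)=n-ct$. We call a solution $w$ defined for all $t\in\mathbb R$ *trapped* if $\Phi(\xi-M')\le w\le\Phi(\xi+M')$ for some $M'$.

**Lemma 4.3.** *Every trapped solution equals $\Phi(\xi-\beta)$ for some $\beta\in\mathbb R$.*

*Proof.* Let $v,w$ be trapped, and put $w^s=w(\cdot+(0,0,-s/c))$. The inequality $w^s\ge v$ holds for large $s$ and fails for very negative $s$. Let $s_*$ be the least $s$ for which it holds.

*Claim: there are points $X_k$ with $\xi(X_k)$ bounded such that $v(\cdot+X_k)$ and $w^{s_*}(\cdot+X_k)$ have the same limit.*

Choose $R$ such that $g'\le-m$ between $v(X)$ and $w^s(X)$ whenever $|\xi(X)|\ge R$ and $|s-s_*|\le1$. By (P2) and (P3), it suffices to show that $w^{s_*}-v$ has infimum zero on the strip $|\xi|\le R$.

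Suppose not. Since $\dot w$ is bounded, there is $s\in(s_*-1,s_*)$ such that $D=v-w^s\le0$ on the strip. By minimality of $s_*$, we have $S=\sup D>0$. Any point with $D>0$ lies outside the strip, so there

$$\dot D\le4S-(4+m)D.$$

A value $D_{n,l}(t_0)>4S/(4+m)$ would therefore force $D_{n,l}(t)\to\infty$ as $t\to-\infty$. Hence $S\le4S/(4+m)$. This contradiction proves the claim.

First apply the claim with $v=w(\cdot+Y)$, where $\xi(Y)=0$. Then $w^{s_*}=v(\cdot+Y')$ for a vector $Y'$ with $\xi(Y')=s_*$. The common limit is trapped and $Y'$-periodic. It tends to $0$ as $\xi\to-\infty$ and to $1$ as $\xi\to\infty$, which forces $s_*=0$. Thus $w\ge w(\cdot+Y)$, and replacing $Y$ by $-Y$ gives equality. It follows that $w=W(\xi)$ for a continuous function $W$.

Now apply the claim with $v=\Phi(\xi)$, passing to a subsequence on which $\xi(X_k)$ converges. This yields $W(\cdot+s_*)=\Phi$. ∎

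*Proof of Proposition 4.1.* By (P2), a subsequence of the translates of $u$ by $(n_k,l_k,t_k)$ converges. The limit is trapped by Lemma 4.2, so it is a planar wave by Lemma 4.3. At $t=0$ the convergence is uniform in $n$, since Lemma 4.2 controls large $|n|$. ∎

### 4.2. Phase construction

*Proof of Proposition 2.3.* Take any sequences $t_k\to\infty$ and $l_k\in\mathbb Z$. Choose $n_k$ in row $l_k$ with $|n_k-ct_k|\le\sigma_*^2$. Along a subsequence, Proposition 4.1 provides $\beta_k=n_k+\beta=ct_k+O(1)$ with

$$\sup_n|u_{n,l}(t_k)-\Phi(n-\beta_k)|\to0,\qquad l\in\{l_k,l_k+1\}. \tag{4.1}$$

In both rows, for large $k$, we therefore have $u_{n,l}(t_k)<\frac12$ if $n\le\beta_k-\frac12$, and $u_{n,l}(t_k)>\frac12$ if $n\ge\beta_k+\frac12$. At most one site lies in between. So $n_*$ exists, is unique, and satisfies $|n_*-\beta_k|\le\sigma_*^2+1$.

By (4.1), the two values of $u$ in (2.5) stay in a compact subset of $(0,1)$, and

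$$\vartheta^-=n_*-\beta_k+o(1),\qquad\vartheta^+=n_*+\sigma_*^2-\beta_k+o(1).$$

Hence $\gamma_{l_k}(t_k)$ and $\gamma_{l_k+1}(t_k)$ are defined and equal $\beta_k+o(1)$. Together with (4.1), this proves every assertion along the subsequence. The original sequences were arbitrary, so the proposition follows. ∎

## 5. Linearized phase evolution

In this section we compare the linear LDE $\dot H=\mathcal HH$, where $(\mathcal HH)_l=\sum_ka_k(H_{l+k}-H_l)$, with the PDE

$$h_t=bh_y+\kappa h_{yy}. \tag{5.1}$$

**Proposition 5.1.** *Assume $(\mathrm{HS})_2$. There is $C>0$ with the following property. Let $h$ solve (5.1) on $\mathbb R\times[0,\infty)$, with $h$ and each of its derivatives bounded, and let $H^0\in\ell^\infty(\mathbb Z)$. Then*

$$\sup_{t\ge0}\|e^{t\mathcal H}H^0-h(\cdot,t)\|_{\ell^\infty}\le C\|H^0-h(\cdot,0)\|_{\ell^\infty}+C\int_0^\infty\|h_{yyy}(\cdot,s)\|_{L^\infty}\,ds.$$

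The hypothesis $(\mathrm{HS})_2$ enters only through the following bound.

**Lemma 5.2.** *Assume $(\mathrm{HS})_2$. Then the operators $e^{t\mathcal H}$, $t\ge0$, are uniformly bounded on $\ell^\infty(\mathbb Z)$.*

*Proof.* Since $\mathcal H$ is bounded, we may take $t\ge1$. We have $(e^{t\mathcal H}H)_l=\sum_jG_j(t)H_{l+j}$, where

$$\sum_jG_j(t)e^{ij\omega}=e^{t\hat a(\omega)},\qquad\hat a(\omega)=\sum_ka_k(e^{ik\omega}-1).$$

By (2.4), $\hat a'(0)=ib$ and $f''(0)=-2\kappa<0$. Together with $(\mathrm{HS})_2$, this gives $\kappa_0>0$ such that on $[-\pi,\pi]$

$$|\hat a'(\omega)-ib|\le C|\omega|,\qquad\operatorname{Re}\hat a(\omega)=f(\omega)\le-\kappa_0\omega^2.$$

The numbers $(j-bt)G_j(t)$ are the Fourier coefficients of $-it(\hat a'-ib)e^{t\hat a}$. Parseval's identity therefore gives

$$\sum_j\big(t+(j-bt)^2\big)|G_j(t)|^2\le C\int_{\mathbb R}(t+t^2\omega^2)e^{-2\kappa_0t\omega^2}\,d\omega\le Ct^{1/2}.$$

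Also $\sum_j(t+(j-bt)^2)^{-1}\le Ct^{-1/2}$. By the Cauchy–Schwarz inequality, $\sum_j|G_j(t)|\le C$. ∎

*Proof of Proposition 5.1.* Taylor's formula and (2.4) give $\|\mathcal Hh-h_t\|_{\ell^\infty}\le C\|h_{yyy}\|_{L^\infty}$. The difference $D=e^{t\mathcal H}H^0-h|_{\mathbb Z}$ solves $\dot D=\mathcal HD+(\mathcal Hh-h_t)$. The estimate now follows from Duhamel's formula and Lemma 5.2. ∎

## 6. Phase approximation and stability results

We now construct one solution $\Theta$ of (1.3) that is close to both $\gamma$ and $\theta$. Let $0<\varepsilon<1$. By Proposition 2.3, there is $\tau_\varepsilon\ge T$ such that for every $\tau\ge\tau_\varepsilon$

$$\sup_l|\gamma_{l+1}(\tau)-\gamma_l(\tau)|\le\varepsilon^2,\qquad\sup_{n,l}|u_{n,l}(\tau)-\Phi(n-\gamma_l(\tau))|\le\varepsilon. \tag{6.1}$$

Fix such a $\tau$. All constants below are independent of $\varepsilon$ and $\tau$. Define

$$\begin{aligned}
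h^0(y)&=E\big(\gamma_{\lfloor y\rfloor}(\tau)-c\tau\big),\\
h(y,t)&=\frac1{\sqrt{4\pi\kappa}}\int_{\mathbb R}e^{-x^2/(4\kappa)}\,h^0\big(y+bt+x\sqrt{t+\varepsilon^{-2}}\big)\,dx,\\
\Theta(y,t)&=c(\tau+t)+E^{-1}\big(h(y,t)\big).
\end{aligned}$$

The function $h^0$ takes values in the interval $I=E([-M,M])$, and so does its average $h$. Hence $\Theta$ is well defined and $|\Theta-c(\tau+t)|\le M$.

**Proposition 6.1.** *For small $\varepsilon$, we have $|\gamma_l(\tau+t)-\Theta(l,t)|\le C\varepsilon$ for all $l\in\mathbb Z$ and $t\ge0$.*

This result does not require $(\mathrm{HS})_2$. We first record the properties of $h$ and $\Theta$.

**Lemma 6.2.** *The functions $h$ and $\Theta$ solve (5.1) and (1.3), respectively. There is $B>0$ such that, with $\rho(t)=B(t+\varepsilon^{-2})^{-1/2}$,*

$$|\partial_y^kh|+|\partial_y^k\Theta|\le\rho^k,\qquad k=1,2,3,4.$$

*Moreover, $|h(l,0)-h^0(l)|+|\Theta(l,0)-\gamma_l(\tau)|\le C\varepsilon$ for all $l\in\mathbb Z$.*

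*Proof.* The function $h(\cdot,t)$ is the convolution of $h^0(\cdot+bt)$ with the centred Gaussian of variance $2\kappa(t+\varepsilon^{-2})$. So it solves (5.1), and differentiating the Gaussian gives $|\partial_y^kh|\le C(t+\varepsilon^{-2})^{-k/2}$ for each fixed $k$.

The identity $E''=dE'$ turns (5.1) into (1.3). By the chain rule, $\partial_y^k\Theta$ is a sum of products of derivatives of $h$ of total order $k$, with bounded coefficients. It therefore obeys a bound of the same form.

Finally, (6.1) gives $|h^0(l+x/\varepsilon)-h^0(l)|\le C\varepsilon^2(1+|x|/\varepsilon)$. Integrate this against the Gaussian, and use that $E^{-1}$ is Lipschitz on $I$. ∎

Note that

$$\rho\le B\varepsilon,\qquad\int_0^\infty\rho^3\,dt=2B^3\varepsilon. \tag{6.2}$$

To recover phases from profiles, we use that $\Phi'$ has a positive minimum on $[-M-\sigma_*^2,M+\sigma_*^2]$. If $|n-ct|\le\sigma_*^2$ and $s,s'\in[ct-M,ct+M]$, this gives

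$$|s-s'|\le C\,|\Phi(n-s)-\Phi(n-s')|. \tag{6.3}$$

Every row contains such a site $n$ at every time.

*Proof of Proposition 6.1.* We have $|V-\Phi|\le C\varepsilon$. By (6.1) and Lemma 6.2, there is therefore a constant $C_2$ with

$$|u_{n,l}(\tau)-V(n-\Theta(l,0),l,0)|\le C_2\varepsilon.$$

Let $z$ solve $\dot z=-mz+C_1\rho^3$ with $z(0)=C_2\varepsilon$. Then $z\ge0$, and integration using (6.2) gives

$$z(t)+m\int_0^tz\le(C_2+2C_1B^3)\,\varepsilon.$$

Thus $\rho$, $z$ and $Z$ are all at most $C\varepsilon$, and Proposition 3.1 applies for small $\varepsilon$. Since $u^-(0)\le u(\tau)\le u^+(0)$, property (P1) gives $u^-(t)\le u(\tau+t)\le u^+(t)$. Consequently

$$|u_{n,l}(\tau+t)-\Phi(n-\Theta(l,t))|\le C\varepsilon,\qquad t\ge0.$$

Now apply (6.1) and (6.3) at time $\tau+t$. ∎

*Proof of Theorem 2.4.* Let $H(t)=e^{t\mathcal H}(h^0|_{\mathbb Z})$. Proposition 5.1, Lemma 6.2 and (6.2) give

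$$|H_l(t)-h(l,t)|\le C\varepsilon,\qquad l\in\mathbb Z,\ t\ge0.$$

For small $\varepsilon$, the values of $H$ therefore stay in $E([-M-1,M+1])$, where $E^{-1}$ is smooth and Lipschitz. Hence

$$\theta_l(t)=c(\tau+t)+E^{-1}(H_l(t))$$

is defined for all $t\ge0$. It satisfies $\theta(0)=\gamma(\tau)$ and $|\theta_l(t)-\Theta(l,t)|\le C\varepsilon$. The identity $E(s')-E(s)=E'(s)E(s'-s)$ turns $\dot H=\mathcal HH$ into (2.6), so by uniqueness $\theta$ is the solution in the theorem.

Proposition 6.1 now gives $\|\gamma(\tau+t)-\theta(t)\|_{\ell^\infty}\le C\varepsilon$ for all $t\ge0$. Since $C$ does not depend on $\varepsilon$ or $\tau$, the theorem follows. ∎

*Proof of Theorem 2.5.* Put $L=\sigma_*^2P$. As $|j|\to\infty$, the translates $u^0_{n,l+jL}$ converge pointwise to $u^{0;\mathrm{per}}_{n,l}$. By (P2) and uniqueness, $u_{n,l+jL}(\tau)$ has a limit as $|j|\to\infty$, for each $(n,l)$. From (6.1) and (6.3) we deduce that

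$$|\gamma_{l+jL}(\tau)-\gamma_{l+j'L}(\tau)|\le C\varepsilon$$

for $0\le l<L$ and all large $|j|,|j'|$.

Thus $h^0$ is the sum of an $L$-periodic function with values in $I$, a bounded function with compact support, and a function bounded by $C\varepsilon$. As $t\to\infty$, the Gaussian averages of the first converge uniformly to its mean $\bar h\in I$. Those of the second converge uniformly to zero. With $\mu_\varepsilon=E^{-1}(\bar h)$, Proposition 6.1 gives

$$\limsup_{t\to\infty}\|\gamma(t)-ct-\mu_\varepsilon\|_{\ell^\infty}\le C\varepsilon.$$

Let $\mu$ be a limit point of $\mu_\varepsilon\in[-M,M]$ as $\varepsilon\to0$. Then $\|\gamma(t)-ct-\mu\|_{\ell^\infty}\to0$, and Proposition 2.3 completes the proof. ∎

## 7. Coefficient identities

It remains to prove that $\kappa>0$. We do this by bounding $2\kappa$ from below by the average of a sum of squares.

*Proof of Lemma 2.2.* For $\delta\in[0,1]$, put $\phi=\Phi'+\delta$ and $\chi=p/\phi$, and define

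$$Q_\delta=\sum_\nu(T_\nu\phi)\,(\sigma_\nu-T_\nu\chi+\chi)^2\ge0.$$

We have the identity

$$\sum_\nu(T_\nu\phi)(T_\nu\chi-\chi)^2=\mathcal L(\chi^2\phi)-2\chi\,\mathcal L(\chi\phi)+\chi^2\mathcal L\phi,$$

because the derivative and multiplication terms on the right cancel. Here $\mathcal L(\chi\phi)=A_1\Phi'-b\Phi'$ and $\mathcal L\phi=\delta g'(\Phi)$. Also $A_1\phi=A_1\Phi'$, since $\sum_\nu\sigma_\nu=0$. Expanding the square in $Q_\delta$ now gives

$$Q_\delta=\big[A_2\phi-2A_1p+2b\chi\Phi'\big]+\mathcal L(\chi p)+\delta\chi^2g'(\Phi).$$

We apply $\langle\cdot\rangle$ for $\delta>0$ and let $\delta\downarrow0$.

- The bracket converges boundedly to $2F_2$, so its average tends to $2\kappa$.
- We have $\chi p\in W^{1,\infty}$, so $\langle\mathcal L(\chi p)\rangle=0$.
- The last term is nonpositive outside a fixed compact interval, and is $O(\delta)$ on that interval.

By Fatou's lemma, $\langle Q_0\rangle\le2\kappa$.

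Suppose that $\kappa\le0$. Since $\psi>0$, the continuous function $Q_0$ vanishes identically. So $\chi=p/\Phi'$ satisfies $\chi(\xi+\tau_\nu)-\chi(\xi)=\sigma_\nu$ for all $\xi$ and $\nu$. By iteration, $\chi(\xi+n)-\chi(\xi)=l$ for all $(n,l)\in\mathbb Z^2_\times$. This fails for $(n,l)=(0,\sigma_*^2)$. ∎

We close by checking that $\kappa$ and $d$ agree with the spectral and geometric quantities used in [11]. The proofs above do not depend on these two computations.

**The hypothesis $(\mathrm{HS})_1$.** Let $\mathcal L_\omega$ be obtained from $\mathcal L$ by replacing $T_\nu$ with $e^{i\omega\sigma_\nu}T_\nu$. By [6, Prop. 2.2], it has an analytic branch of eigenpairs

$$\lambda_\omega=i\omega\lambda_1-\omega^2\lambda_2+\dots,\qquad\phi_\omega=\Phi'+i\omega\phi_1-\omega^2\phi_2+\dots,\qquad\langle\phi_\omega\rangle=1.$$

Hypothesis $(\mathrm{HS})_1$ asks that $[\partial_\omega^2\lambda_\omega]_{\omega=0}<0$. Comparing powers of $\omega$ gives

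$$\mathcal L\phi_1+A_1\Phi'=\lambda_1\Phi',\qquad\mathcal L\phi_2+A_1\phi_1+\tfrac12A_2\Phi'=\lambda_2\Phi'+\lambda_1\phi_1.$$

Hence $\lambda_1=b$, $\phi_1=-p$ and $\lambda_2=\kappa$. In particular, $[\partial_\omega^2\lambda_\omega]_{\omega=0}=-2\kappa$.

**The parameter $d$.** Replace $\tau_\nu$ in (2.2) by $\tau_\nu\cos\varphi+\sigma_\nu\sin\varphi$. By [8, Prop. 2.2], the resulting equation has a $C^2$ branch of solutions

$$c_\varphi=c+c_1\varphi+c_2\varphi^2+o(\varphi^2),\qquad\Phi_\varphi=\Phi+\varphi\Phi_1+\varphi^2\Phi_2+o(\varphi^2),\qquad\langle\Phi_\varphi-\Phi\rangle=0.$$

The first-order equation $\mathcal L\Phi_1+c_1\Phi'+F_1=0$ gives $c_1=-b$ and $\Phi_1=-p$. The second-order equation is then

$$\mathcal L\Phi_2+c_2\Phi'=F_3+\tfrac12\sum_\nu\tau_\nu T_\nu\Phi'.$$

Since $\mathcal L(\xi\Phi')=c\Phi'+\sum_\nu\tau_\nu T_\nu\Phi'$, applying $\langle\cdot\rangle$ gives $c_2=\kappa d-c/2$. Therefore $\partial_\varphi^2[c_\varphi/\cos\varphi]_{\varphi=0}=2\kappa d$, and

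$$d=-\frac{\partial_\varphi^2[c_\varphi/\cos\varphi]_{\varphi=0}}{[\partial_\omega^2\lambda_\omega]_{\omega=0}},$$

which is the geometric expression in [11].
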